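# Isolation without random bits for matchings in blown-up graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Isolation Lemma of Mulmuley, Vazirani and Vazirani uses random weights to make an optimal solution unique. We ask what one fixed weight function can achieve if we may also pin a few elements of the solution. Replace each vertex of an $m$-edge graph by any number of twins, numbered consecutively. We show that

- the weights $\omega(ac)=a\cdot c$ isolate a maximum matching after pinning at most $2m$ edges, however large the blow-up is;
- for an $n$-vertex graph, $O(n^{1+\varepsilon})$ pins suffice with other explicit polynomial weights; and
- on arbitrary $N$-vertex graphs, every fixed polynomial weight function needs $\Omega(N/\log N)$ pins.

It follows that the fractional matching number of a graph can be read off the rank of one explicit integer matrix. This gives a proof by isolation, resting on a single exchange argument, of the recent theorem of Chatterjee, Ghosh, Gurjar, Raj and Thierauf that bipartite matching is in $\mathsf{NC}$.

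## 1 Introduction

A weight function *isolates* a set family if exactly one member has minimum weight. Mulmuley, Vazirani and Vazirani [13] proved that small random weights do this with good probability, and deduced that perfect matching is in $\mathsf{RNC}$. The known explicit replacements have quasi-polynomial weights. They are due to Fenner, Gurjar and Thierauf [6] for bipartite graphs and to Svensson and Tarnawski [15] for general graphs. Nederlof, Pilipczuk, Swennenhuis and Węgrzycki [14] showed that structure in the graph, namely small separators, reduces the randomness needed for isolation, and asked for polynomial weights and simpler schemes.

In 2026, Chatterjee et al. [5] placed bipartite matching in $\mathsf{NC}$ by an algebraic method based on subspace designs and folded Wronskians. Kopparty and Saraf [10] reduced the size of their criterion to one matrix of order $O(n^3)$, and Xiao [16] extended the weighted algorithm to finite fields. This invites a return to the original approach.

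> **Main Question.** How close to isolating a matching can one explicit, polynomially bounded weight function get?

**The model.** We measure closeness by the number of elements that have to be revealed.

**Definition 1.1.** A weight function isolates a family $\mathcal F$ *with defect $\delta$* if there are a minimum-weight set $M\in\mathcal F$ and a set $T\subseteq M$ of at most $\delta$ *pins* such that $M$ is the only minimum-weight member of $\mathcal F$ containing $T$.

Defect $0$ is ordinary isolation. The notion is a weighted form of the forcing number of a matching [7].

Let $G$ be a simple graph on $[n]=\{1,\dots,n\}$. A *blow-up* of $G$ has vertex set $[N]$, split into consecutive intervals $I_1,\dots,I_n$ called *classes*. Vertices $a\in I_u$ and $c\in I_v$ are adjacent exactly when $uv\in E(G)$. We write $G[d]$ when every class has size $d$.

A family of matchings of a blow-up is *symmetric* if it is invariant under permuting the vertices within each class. Perfect matchings and maximum matchings are examples. So are those of minimum or of prescribed cost, for costs inherited from $G$.

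### 1.1 Our contribution

**Isolation schemes.** Our main scheme uses no randomness and does not depend on the graph.

**Theorem 1.2.** *Let $H$ be a blow-up of a graph with $m$ edges. The function $\omega(ac)=a\cdot c$ isolates every nonempty symmetric family of matchings of $H$ with defect $2m$.*

The graph need not be bipartite, and the defect does not depend on the class sizes. For dense graphs it can be lowered further.

**Theorem 1.3.** *For every fixed $k\ge2$ there is an explicit weight function, depending only on the classes and bounded by $n^{O(k^2)}N^3$, that isolates the maximum matchings of every blow-up of an $n$-vertex graph with defect $200k\,n^{1+1/k}$.*

**Parallel algorithms.** Let $\nu(G)$ and $\nu^*(G)$ be the matching number and the fractional matching number. They are equal for bipartite graphs.

**Theorem 1.4.** *Let $G$ have $m$ edges and let $d=4m+2$. Let $A$ be the skew-symmetric matrix that has $A_{ac}=2^{ac}$ for adjacent vertices $a<c$ of $G[d]$, and zeros at non-adjacent pairs. Then*
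$$2\nu^*(G)=\left\lceil \operatorname{rank}(A)/d\right\rceil .$$

With an indeterminate in place of $2$, the formula holds over every field. It then also survives multiplying the entries by arbitrary nonzero constants, as long as the matrix stays alternating. Theorem 1.3 lowers the order of the matrix to $O(n^{2+\varepsilon})$, at the price of longer entries.

**Lower bounds.** The bound of Theorem 1.2 is tight up to a constant factor, and the restriction to blow-ups cannot be dropped.

**Theorem 1.5.**

*(a) For every $m$ divisible by $6$ there is an $m$-edge bipartite graph $G$ such that, for every odd $d$, the function $\omega$ needs defect at least $m/6$ on the perfect matchings of $G[d]$.*

*(b) For every function $E(K_{N,N})\to[W]$ with $2\le W\le N^{O(1)}$, some spanning subgraph has perfect matchings and needs defect $\Omega(N/\log W)$.*

| Graphs | Random bits | Max weight | Defect |
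|---|---|---|---|
| Blow-ups of $m$-edge graphs | $0$ | $N^2$ | $2m$ |
| Blow-ups of $n$-vertex graphs | $0$ | $\mathrm{poly}(N)$ | $O(n^{1+\varepsilon})$ |
| All bipartite graphs | $0$ | $\mathrm{poly}(N)$ | $\Omega(N/\log N)$ |

**Scope and credit.** The new results are the isolation theorems, and the rank formula with arbitrary coefficients. Membership of bipartite matching in $\mathsf{NC}$, also with polynomial costs, is due to [5]. So is the strategy of deciding it from the rank of a polynomially larger matrix. Our exchange step is the classical one for Monge arrays [8].

We fall short of two larger goals. We do not reach defect zero, and in non-bipartite graphs we compute only $\nu^*$, not $\nu$.

### 1.2 Organization

Section 2 explains the idea and Section 3 collects standard facts. Theorems 1.2 and 1.3 are proved in Section 4, Theorem 1.4 and its weighted version in Section 5, and Theorem 1.5 in Section 6. Section 7 lists open problems.

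## 2 An informal introduction to our techniques

Suppose we want to know whether a bipartite graph $G$ has a perfect matching. If it has none, then every matching of $G[d]$ is at least $d$ edges short of perfect. We can therefore afford to lose fewer than $d$ edges.

A matching of $G[d]$ involves two kinds of choices. It chooses how many copies of each edge of $G$ to use, which amounts to only $m$ numbers. It then chooses which twins to use for them. Nearly all the freedom lies in the second choice.

The weights $ac$ remove that freedom, because an optimal matching must assign partners to twins in sorted order. The copies of each edge of $G$ then form one contiguous block, and pinning both ends of every block fixes the $m$ numbers too.

The algorithm never has to find the pins. Deleting their endpoints leaves a submatrix with a unique lightest term, and this submatrix certifies a lower bound on the rank. Pinning loses $2m$ edges, while the gap $d$ is ours to choose.

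## 3 Preliminaries

**Profiles.** The *profile* of a matching $M$ of a blow-up is the vector $x\in\mathbb Z_{\ge0}^{E(G)}$ in which $x_{uv}$ counts the edges of $M$ between $I_u$ and $I_v$. A nonnegative integer vector is a profile if and only if $\sum_v x_{uv}\le|I_u|$ for all $u$.

A maximum fractional matching can be chosen half-integral [1]. Hence
$$\nu(G[d])=d\,\nu^*(G)\qquad\text{for even } d. \tag{1}$$

**Pfaffians.** A matrix is *alternating* if it is skew-symmetric with zero diagonal. Its rank is the largest size of a set $S$ whose principal submatrix $A[S]$ has a nonzero Pfaffian. This Pfaffian is a signed sum, over the perfect matchings on $S$, of the products of the corresponding entries [11].

Rank [12] and characteristic polynomials [2] are computable in $\mathsf{NC}^2$. This holds for integer matrices, and for matrices of univariate polynomials of polynomial degree over $\mathbb Z$ or a fixed finite field.

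**Extremal results.** The next two theorems are used only for Theorems 1.3 and 1.5(b), respectively.

**Theorem 3.1** (Bondy and Simonovits [4]). *For $k\ge 2$, an $n$-vertex graph with no cycle of length $2k$ has at most $100k\,n^{1+1/k}$ edges.*

**Theorem 3.2** (Kane, Lovett and Rao [9]). *There is $\gamma>0$ such that, for all large $k$, every set of more than $2^{-\gamma k}k!$ perfect matchings of $K_{k,k}$ contains two whose symmetric difference is a single cycle.*

## 4 Isolating matchings

### 4.1 Sorted matchings

For a matching $M$ of a blow-up, let $p_M(a)$ be the partner of $a$, with $p_M(a)=0$ if $a$ is unmatched. Call $M$ *sorted* if $p_M$ is non-increasing on every class.

**Lemma 4.1.** *Every member of a symmetric family that minimizes $\omega(ac)=ac$ is sorted.*

*Proof.* Let $M$ be such a member and let $a<a'$ lie in one class. They are not adjacent, so they are not partners. Exchanging them gives another member of the family, and changes the weight by
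$$a'p_M(a)+a\,p_M(a')-a\,p_M(a)-a'p_M(a')=(a'-a)\bigl(p_M(a)-p_M(a')\bigr).$$
By minimality this is nonnegative. ∎

For an ordered pair $(u,v)$ of adjacent vertices of $G$, define the *block*
$$B_{uv}(M)=\{a\in I_u : p_M(a)\in I_v\}.$$

**Lemma 4.2.** *If $M$ is sorted, then every block is an interval, and $a+p_M(a)$ is constant on it.*

*Proof.* The block $B_{uv}(M)$ is the preimage of the interval $I_v$ under a monotone function on $I_u$, so it is an interval. The same holds for $B_{vu}(M)$. The map $p_M$ is a decreasing bijection between these two intervals. Hence it drops by one whenever its argument grows by one. ∎

**Lemma 4.3.** *Let $M$ be sorted, with profile $x$. There is a set $T\subseteq M$ with $|T|\le2\,|\operatorname{supp}x|$ such that every sorted matching containing $T$ contains $M$.*

*Proof.* For each edge $uv\in\operatorname{supp}x$ with $u<v$, put into $T$ the edges of $M$ at the smallest and the largest vertex of $B_{uv}(M)$.

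Let $M'\supseteq T$ be sorted. The interval $B_{uv}(M')$ contains both of these vertices, so it contains $B_{uv}(M)$. The constants that Lemma 4.2 gives for $M$ and for $M'$ are equal, since the two matchings share an edge in this block. Thus $p_{M'}=p_M$ on $B_{uv}(M)$. Every edge of $M$ has an endpoint in one of these blocks, so $M\subseteq M'$. ∎

*Proof of Theorem 1.2.* Let $M$ be any minimum-weight member. It is sorted by Lemma 4.1. Take $T$ from Lemma 4.3, so that $|T|\le 2m$.

A minimum-weight member $M'\supseteq T$ is also sorted, and therefore contains $M$. All edge weights are positive and $\omega(M')=\omega(M)$, so $M'=M$. ∎

### 4.2 Fewer pins in dense graphs

The proof above gives defect $2|\operatorname{supp}x|$. We make the support sparse by excluding short cycles, as in [6].

**Isolation scheme.** For $u<v$ let $\operatorname{id}(uv)=n(u-1)+v\in[n^2]$. Set
$$R=2k\,n^{4k}+1,\qquad \sigma(e)=\sum_{j=0}^{2k-1}R^j\operatorname{id}(e)^j .$$
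For $a\in I_u$ and $c\in I_v$, define $\omega_k(ac)=N^3\sigma(uv)+ac$.

**Claim 4.4.** *For distinct edges $e_1,\dots,e_{2k}$ and signs $s_i\in\{\pm1\}$, we have $\sum_i s_i\sigma(e_i)\neq0$.*

*Proof.* The sum equals $\sum_jR^jq_j$, where $q_j=\sum_i s_i\operatorname{id}(e_i)^j$. A Vandermonde matrix with distinct nodes is invertible, so some $q_j$ is nonzero. Take the least such $j$. Since $|q_j|<R$, the sum is not divisible by $R^{j+1}$. ∎

*Proof of Theorem 1.3.* Every matching has $\omega$-weight less than $N^3$. Hence $\omega_k$ first minimizes $\sigma$ over the maximum matchings, which leaves a symmetric family, and then minimizes $\omega$ over that family. Let $x$ be the profile of a minimizer.

Suppose $\operatorname{supp}x$ contains a cycle of length $2k$. Adding $+1$ and $-1$ alternately along it, in either of the two ways, gives the profile of another maximum matching. By Claim 4.4, one of the two has smaller $\sigma$-weight, a contradiction.

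Theorem 3.1 now gives $|\operatorname{supp}x|\le100k\,n^{1+1/k}$. The proof of Theorem 1.2 uses at most twice that many pins. ∎

## 5 Deterministic parallel algorithms

### 5.1 From defect to rank

The following lemma is the argument of [13], applied to a submatrix.

**Lemma 5.1.** *Suppose a weight function $w$ with nonnegative integer values isolates the maximum matchings of a graph $H$ with defect $\delta$. Let $\mathbb F$ be a field. Let $A$ be an alternating matrix over $\mathbb F(t)$ that is zero on non-edges and has $A_{ac}=\lambda_{ac}t^{w(ac)}$ on edges $ac$ with $a<c$, where $\lambda_{ac}\in\mathbb F\setminus\{0\}$. Then*
$$2\nu(H)-2\delta\ \le\ \operatorname{rank}A\ \le\ 2\nu(H).$$
*The same bounds hold over $\mathbb Q$ for $t=2$ when every $\lambda_{ac}=1$.*

*Proof.* If $A[S]$ has a nonzero Pfaffian, then $H[S]$ has a perfect matching. This gives the upper bound.

For the lower bound, take $M$ and $T$ from Definition 1.1, and let $S$ be the set of endpoints of $M\setminus T$. If $P$ is a perfect matching of $H[S]$, then $P\cup T$ is a maximum matching of $H$ containing $T$. So either $P=M\setminus T$ or $w(P)>w(M\setminus T)$.

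The Pfaffian of $A[S]$ therefore has exactly one term of least degree, and is nonzero. For $t=2$ and unit coefficients, it is an odd multiple of $2^{w(M\setminus T)}$. In both cases $\operatorname{rank}A\ge|S|\ge2\nu(H)-2\delta$. ∎

*Proof of Theorem 1.4.* Theorem 1.2, Lemma 5.1 and (1) give
$$2\nu^*(G)-\frac{4m}{d}\ \le\ \frac{\operatorname{rank}A}{d}\ \le\ 2\nu^*(G).$$
The number $2\nu^*(G)$ is an integer and $4m<d$, so the formula follows. ∎

The matrix has order $N=nd$ and entries of $O(N^2)$ bits, and it can be written down in logarithmic space. Thus $\nu^*$ is computable in $\mathsf{NC}^2$, and so is the matching number of a bipartite graph.

With $\omega_k$ in place of $\omega$, any even $d>400k\,n^{1+1/k}$ works. The order is then $O(n^{2+1/k})$.

### 5.2 Edge costs

**Corollary 5.2** (first proved in [5]). *The minimum cost $\mathrm{OPT}$ of a perfect matching in a bipartite graph with costs $\kappa\colon E\to[C]$, where $C\le n^{O(1)}$, is computable in $\mathsf{NC}^2$.*

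*Proof.* By Theorem 1.4 we may assume that a perfect matching exists. Let $d=8mnC$, $N=nd$ and $r=N/2-2m$. In $G[d]$, give each copy $ac$ of an edge $e$ the weight $w(ac)=N^3\kappa(e)+ac$.

Let $B$ be the biadjacency matrix of $G[d]$ with entries $t^{w(ac)}$. Let $\rho$ be the least exponent of $t$ that occurs in any $r\times r$ minor of $B$. By the Birkhoff–von Neumann theorem [3], the cheapest perfect matchings of $G[d]$ cost $d\cdot\mathrm{OPT}$.

*Upper bound on $\rho$.* These cheapest matchings form a symmetric family, and $w$ minimizes $\omega$ among them. Apply Theorem 1.2, and enlarge $T$ within $M$ to exactly $2m$ edges. As in Lemma 5.1, the minor on the endpoints of $M\setminus T$ has a unique lightest term. Hence $\rho<N^3(d\cdot\mathrm{OPT}+1)$.

*Lower bound on $\rho$.* Every term of an $r\times r$ minor comes from a matching of size $r$. View its profile as a flow in $G$ with vertex capacities $d$. It can be completed to a perfect profile by $2m$ unit augmentations along simple paths of $G$, each adding cost at most $nC$. Hence $\rho\ge N^3(d\cdot\mathrm{OPT}-2mnC)$.

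It follows that $\rho/(N^3d)$ is within $1/4$ of $\mathrm{OPT}$. By the Cauchy–Binet formula, the coefficient of $z^r$ in $\det(I+zBB^{\mathsf T})$ is the sum of the squares of all $r\times r$ minors. Lowest terms of squares cannot cancel over $\mathbb Z[t]$, so the least exponent in this sum is $2\rho$. ∎

## 6 Lower bounds

*Proof of Theorem 1.5(a).* First let $G$ be the $6$-cycle that joins $i$ to $3+j$ for all distinct $i,j\in[3]$. Its two perfect matchings partition its edges. A perfect matching of $G[d]$ uses each edge of the first $h$ times and each edge of the second $d-h$ times, for some $h$.

Write such a matching as $\{\{a,3d+\pi(a)\}:a\in[3d]\}$ for a permutation $\pi$. Its weight is
$$\sum_a a\,\pi(a)+3d\sum_a a.$$
Replacing $\pi$ by $\pi^{-1}$ gives a perfect matching of the same weight, with $h$ replaced by $d-h$. Since $d$ is odd, there are at least two optimal matchings.

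Shifting all vertex numbers by a constant changes the weights of all perfect matchings by the same amount. So in a disjoint union of $m/6$ consecutively numbered copies of $G$, every component of the blow-up has two optimal matchings and needs its own pin. ∎

*Proof of Theorem 1.5(b).* Choose $k=O(\log W)$ so that Theorem 3.2 applies and $2^{\gamma k}>kW$. Take $\lfloor N/k\rfloor$ disjoint copies of $K_{k,k}$ in $K_{N,N}$.

In each copy, perfect matchings take at most $kW$ different weights. So more than $2^{-\gamma k}k!$ of them share a weight, and two of these differ by a single cycle. Keep only the union of those two matchings. This subgraph has exactly two perfect matchings, and they have equal weight.

Pair up the remaining vertices by isolated edges. Every copy needs a pin, so the defect is at least $\lfloor N/k\rfloor$. ∎

## 7 Directions for further research

1. Can $O(\log n)$ random bits bring the defect on blow-ups down to zero while the weights stay polynomial? Only ties between different profiles remain to be broken.

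2. Blowing up erases parity obstructions. Two disjoint triangles have no perfect matching, but their blow-up with even $d$ has one. Is there an efficient transformation of general graphs that makes the deficiency of no-instances exceed twice the defect of yes-instances? By Lemma 5.1, this would put perfect matching in general graphs in $\mathsf{NC}$.

3. Which parameterized algorithms that rely on isolation, such as those discussed in [14], can tolerate a positive defect?
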